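\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\sM}{\mathsf M}
\newcommand{\sT}{\mathsf T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\val}[1]{\langle #1\rangle}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Rem}{Rem}
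\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title[The center of the quantized walled Brauer algebra]{The center of the quantized walled Brauer algebra and Morton's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the center of the quantized walled Brauer algebra $H_{r,s}$ consists of the supersymmetric polynomials in the Jucys--Murphy elements over every commutative ring in which the quantum integers $[1],\dots,[r+s-1]$ are invertible. When $r=s$, the last of these is not needed. This proves Morton's conjecture over its original coefficient ring, and extends Hirota's theorem on the walled Brauer algebra in characteristic zero. The bound is optimal for all $r,s\ge2$, except possibly $r=s\in\{2,3\}$. Over a field, we show that the description of the center holds for all $r$ and $s$ if and only if the quantum characteristic is infinite or the loop parameter is not integral.
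\end{abstract}

\maketitle

\section*{Introduction}

The center of the group algebra of a symmetric group consists of the symmetric polynomials in the \emph{Jucys--Murphy elements} \cite{Jucys,Murphy}. Francis and Graham \cite{FG} proved the same statement for the Hecke algebra of type $A$ over any commutative ring. Hu, Mathas, Shi and Webster \cite{HMSW} recently proved it for cyclotomic Hecke algebras with $q\neq1$ over any field. These theorems require neither semisimplicity nor a condition on the characteristic.

For the \emph{walled Brauer algebra} $B_{r,s}(\delta)$, the role of symmetric polynomials is played by \emph{supersymmetric} ones. Sartori and Stroppel \cite{SS} and Jung and Kim \cite[Conjecture 5.4]{JK} conjectured that these give the whole center over $\C$. Jung and Kim proved this in the semisimple case \cite[Theorem 3.5]{JK}, and Chavli, De Visscher, Parker, Salmon and Wilson \cite{CDPSW} proved it for $s=1$. Hirota \cite{Hirota} has now proved the conjecture in characteristic zero, using Khovanov's arc algebras.

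The question for the \emph{quantized walled Brauer algebra} $H_{r,s}$ is older. Morton \cite{Morton} defined a homomorphism from the HOMFLY skein of the annulus to the center of $H_{r,s}$ and conjectured that it is surjective. His coefficient ring is $\Z[q^{\pm1},\rho^{\pm1}]$ with all $q^k-q^{-k}$ inverted. Jung and Kim \cite[Theorem 6.8]{JK} proved the conjecture after extending scalars to $\C(q,\rho)$, and also treated the semisimple specializations $\rho=q^N$. They formulated the conjecture over the smaller ring in which only $q-q^{-1}$ is inverted.

In this paper we allow arbitrary coefficients. Put
\[
b(r,s)=\begin{cases} r+s-1&\text{if } r\ne s,\\ r+s-2&\text{if } r=s.\end{cases}
\]
Our main theorem states that the center of $H_{r,s}$ consists of the supersymmetric polynomials in the Jucys--Murphy elements whenever $[1],\dots,[b(r,s)]$ are invertible (Theorem \ref{thm:main}). There is no condition on $\rho$ or $\delta$. The theorem contains Hirota's description of the center, extends it to characteristic $p>b(r,s)$, and covers every $q$ that is not a root of unity. It implies Morton's conjecture in its original form (Corollary \ref{cor:morton}).

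In contrast with the Hecke algebras, a hypothesis is necessary. If $r,s\ge2$ and $(r,s)\ne(2,2),(3,3)$, the statement fails in quantum characteristic $b(r,s)$ for suitable $\rho$ and $\delta$ (Theorem \ref{thm:sharp}). In particular, it is false over the smaller ring considered in \cite{JK}. We also find all parameters in a field for which the statement holds for every $r$ and $s$: either the quantum characteristic is infinite, or $\delta$ is not integral in the sense of Section 1 (Corollary \ref{cor:dichotomy}).

The proof of the main theorem does not use arc algebras or \cite{Hirota}, but its combinatorics is that of the weight and cap diagrams of Brundan and Stroppel \cite{BS}. The construction in Proposition \ref{prop:model} is an elementary version of the translation functor arguments of \cite{BS,Brundan,CR}. The examples in Section 4 are simple modules that lie in different blocks but have the same residues. That phenomenon was found for the Brauer algebra in \cite[Section 7]{CDM}; see \cite[Section 10]{CDDM} for the linkage principle in the walled case. The last section uses Fristedt's model of random partitions \cite{Fristedt}.

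The paper is organized as follows. Section 1 recalls the algebras and their generic representations. Section 2 collects the properties of supersymmetric polynomials that we need and treats non-integral parameters. Section 3 proves the main theorem and Morton's conjecture. Section 4 shows that the bound is sharp, and Section 5 treats a fixed finite quantum characteristic.

\section{Quantized walled Brauer algebras and their representations}

\subsection{The algebras}
Put $z=q-q^{-1}$ and
\[
\A=\Z[q^{\pm1},\rho^{\pm1},\delta]/(\rho-\rho^{-1}-z\delta).
\]
This is a domain with fraction field $\K=\mathbb Q(q,\rho)$. All coefficient rings below are commutative $\A$-algebras. Let $N$ be a symbol with $q^N=\rho$. For $a\in\Z+\Z N$, the elements $[a]=(q^a-q^{-a})/z$ and $\val a=(1-q^{-2a})/z$ lie in $\A$. We have $[N]=\delta$ and
\begin{equation}\label{eq:diff}
\val a-\val{a'}=q^{-a-a'}[a-a'].
\end{equation}

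The \emph{quantum characteristic} of a field $\kk$ is the least $\ell>0$ with $[\ell]=0$, or $\ell=\infty$ if there is none. We call $\kk$, or its parameter $\delta$, \emph{integral} if $[N+d]=0$ for some $d\in\Z$. In that case $[N+n]=0$ if and only if $n\equiv d$. Congruences of integers are modulo $\ell$, and mean equality if $\ell=\infty$.

The objects of the oriented skein category are words in $\uparrow$ and $\downarrow$. Its morphisms are linear combinations of framed oriented tangles, subject to three relations: a positive crossing minus a negative crossing is $z$ times their smoothing, a positive curl is $\rho$, and a loop is $\delta$. The morphism spaces are free, with bases that do not depend on the coefficient ring \cite[Section 1]{DDS}.

Over a ring $R$, we put $H_{r,s}(R)=\End(\uparrow^r\downarrow^s)$. This algebra is generated by the positive crossings $S_i$ ($i\ne r$) and by $E=\iota\iota'$, where $\iota$ is the cup and $\iota'$ the cap in positions $r,r+1$. For $q=\rho=1$ it is $B_{r,s}(\delta)$. Let $J$ be the ideal generated by $E$. The $S_i$ generate a tensor product $\bar H$ of two Hecke algebras, and $H_{r,s}=\bar H\oplus J$. Conjugation by a braid identifies the endomorphism algebra of any rearrangement of $\uparrow^r\downarrow^s$ with $H_{r,s}$.

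\subsection{Generic representations}
Let $\Lambda_{r,s}$ be the set of pairs of partitions $u=(\xi,\eta)$ with $r-|\xi|=s-|\eta|\ge0$, and let $\Lambda^0_{r,s}$ be the subset with $|\xi|=r$. Inclusion of pairs is componentwise. We write $c\in\xi$ when $c$ runs over the contents of the boxes of $\xi$.

Let $\Add(u)$ consist of the contents $c$ of the addable boxes of $\xi$ and the symbols $-N-c$ for the removable boxes of $\eta$. Define $\Rem(u)$ by interchanging the words addable and removable. For $a\in\Add(u)$, let $u+a$ be the pair obtained by adding the corresponding box to $\xi$ or removing it from $\eta$.

For $r\ge1$, regard $H_{r-1,s}$ as a subalgebra of $H'=\End(\uparrow^{r-1}\downarrow^s\uparrow)\cong H_{r,s}$. Closing the last strand gives a bimodule map $\tr\colon H'\to H_{r-1,s}$. Define $x\in H'$ by requiring $1-zx$ to be the inverse of the double braiding of the last strand with all the others. The skein relation shows that $x$ is defined over $\A$, and $x$ commutes with $H_{r-1,s}$.

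\begin{prop}\label{prop:generic}
The algebra $H_{r,s}(\K)$ is split semisimple, with primitive central idempotents $I_u$ for $u\in\Lambda_{r,s}$. These commute with all morphisms of the skein category, and reversing orientations exchanges $I_{(\xi,\eta)}$ and $I_{(\eta,\xi)}$. Moreover:
\begin{enumerate}
\item $I_uJ=0$ if and only if $u\in\Lambda^0_{r,s}$. If $\bar I_v$ is the central idempotent of $\bar H$ labelled by $v\in\Lambda^0_{r,s}$, then $\bar I_vI_v=I_v$, and $\bar I_vI_u=0$ unless $u\subseteq v$.
\item Restriction from $H'$ to $H_{r-1,s}$ is multiplicity free. The idempotents $I_{u,a}=I_uI_{u+a}$, for $u\in\Lambda_{r-1,s}$ and $a\in\Add(u)$, are nonzero and sum to $1$, and $xI_{u,a}=\val aI_{u,a}$.
\item We have $\tr(I_{u,a})=\omega(u,a)I_u$, where
\[
\omega(u,a)=\prod_{a'\in\Rem(u)}[a-a']\Big/\prod_{a'\in\Add(u)\setminus\{a\}}[a-a'].
\]
\end{enumerate}
\end{prop}

These facts are standard \cite{KM,Halverson,Koike}. They follow from mixed Schur--Weyl duality for $U_q(\mathfrak{gl}_N)$ with $N$ a large integer, under which $I_u$ is an isotypic projection. Part (2) is the Pieri rule together with the eigenvalues of the ribbon element. In (3), $\omega(u,a)$ is the ratio of the quantum dimensions of $u+a$ and $u$, computed by Weyl's formula.

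\begin{lemma}\label{lem:spec}
Let $\cK$ be a field with $\ell>\max(r,s)$ that is not integral. The idempotents above specialize to $\cK$, and $h\mapsto hI_{u,a}$ is an isomorphism from $I_uH_{r-1,s}(\cK)$ onto $I_{u,a}H'(\cK)I_{u,a}$.
\end{lemma}

\begin{proof}
Every factor $[a-a']$ in $\omega(u,a)$ has the form $\pm[j]$ with $1\le j\le\max(r,s)$, or $\pm[N+n]$. So it is nonzero in $\cK$. We have
\[
I_{u,a}=I_u\prod_{a'\in\Add(u)\setminus\{a\}}\frac{x-\val{a'}}{\val a-\val{a'}},\qquad I_{u'}=\sum_{u+a=u'}I_{u,a}.
\]
The first claim follows by induction on $r$, starting from the Hecke algebra $H_{0,s}$. Over $\K$, the map in the second claim is an isomorphism with inverse $\omega(u,a)^{-1}\tr$. Both maps specialize to $\cK$.
\end{proof}

\section{Jucys--Murphy elements and supersymmetric polynomials}

\subsection{Supersymmetric polynomials}
We use the Jucys--Murphy elements of \cite[Definition 6.2]{JK}. They are given by $\cL_1=0$ if $r\geq1$, by
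\[
\cL_{r+1}=\rho\Big(\delta-\sum_{j=1}^rS_j^{-1}\cdots S_{r-1}^{-1}ES_{r-1}^{-1}\cdots S_j^{-1}\Big),
\]
and by $\cL_{j+1}=S_j^{\mp1}\cL_jS_j^{\mp1}+S_j^{\mp1}$, with the upper sign for $j<r$ and the lower sign for $j>r$. They commute with each other, and $(\cL_r+\cL_{r+1})E=0$ \cite[Proposition 6.5, Corollary 6.6]{JK}. Morton's operators are
\begin{equation}\label{eq:TU}
T(j)=1-z\cL_j,\qquad U(k)=\rho^{-2}(1+z\cL_{r+k}),
\end{equation}
see \cite[Remark 6.7]{JK}. The elements $T(j)^{-1}$ and $U(k)$ are the double braidings of the $j$th and the $(r+k)$th strand with the strands to their left.

A polynomial in $X_1,\dots,X_r,Y_1,\dots,Y_s$ is \emph{supersymmetric} if it is symmetric in each set of variables and the substitution $X_r=-Y_1=t$ gives a result independent of $t$. Examples are the power sums $p_k=\sum X_i^k-\sum(-Y_j)^k$, the resultant $g=\prod_{i,j}(X_i+Y_j)$, and the coefficients of
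\[
\sum_k e_kt^k=\prod_i(1+X_it)\Big/\prod_j(1-Y_jt).
\]

Over a ring containing $\mathbb Q$, either the $p_k$ or the $e_k$ generate all supersymmetric polynomials \cite{Stem}. The $e_k$ do so over any ring, by induction on $\min(r,s)$. Indeed, a supersymmetric polynomial that vanishes at $X_r=Y_1=0$ is $g$ times a doubly symmetric polynomial. Such a product is a combination of supersymmetric Schur functions \cite[I.3, Example 23]{Mac}, and these are integer polynomials in the $e_k$.

Write $Z_{r,s}(R)$ for the center of $H_{r,s}(R)$, and $\cS_{r,s}(R)$ for the set of supersymmetric polynomials in $\cL_1,\dots,\cL_{r+s}$ with coefficients in $R$. We drop the indices when they are clear. We have $\cS(R)\subseteq Z(R)$ by \cite[Corollary 6.6]{JK}. If $rs=0$, equality holds over every ring \cite{FG}.

Apply Proposition \ref{prop:generic}(2) and its reversed version to \eqref{eq:TU}. Along a path in the branching graph, a box of content $c$ added to $\xi$ gives the eigenvalue $\val c$, and its later removal gives $-\val c$. A box of content $c$ added to $\eta$ gives $-\val{-N-c}$. Hence a polynomial $F$ in the $e_k$ satisfies $F(\cL)=\sum_uF(u)I_u$ over $\K$, where
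\begin{equation}\label{eq:values}
\sum_ke_k(u)t^k=\prod_{c\in\xi}(1+\val ct)\Big/\prod_{c\in\eta}(1+\val{-N-c}t).
\end{equation}
In particular, for $v=(\la,\mu)\in\Lambda^0_{r,s}$, the value $g(v)$ is a unit times $\prod_{c\in\la,\,c'\in\mu}[N+c+c']$. Also $g(\cL)J=0$, because $g(\cL)$ is central and has the factor $\cL_r+\cL_{r+1}$.

\subsection{Two reductions}

\begin{lemma}\label{lem:open}
Let $\kk$ be a field and let $\fp$ be the kernel of $\A\to\kk$. Then
\[
\dim\cS(\kk)\le|\Lambda_{r,s}|\le\dim Z(\kk).
\]
If $Z(\kk)=\cS(\kk)$, then $Z(R)=\cS(R)$ for every $\A_\fp$-algebra $R$, and this module is free of rank $|\Lambda_{r,s}|$.
\end{lemma}

\begin{proof}
The center is the kernel of the linear map $\kappa$ that sends $h$ to the tuple of its commutators with the generators. The inequalities hold because $\dim Z(\K)=|\Lambda_{r,s}|$ and ranks cannot increase under specialization.

Suppose that $Z(\kk)=\cS(\kk)$. Choose elements $F_i\in\cS(\A)$ that give a basis of $Z(\kk)$, and extend them by elements $h_j$ to a basis of $H_{r,s}(\A_\fp)$. The vectors $\kappa(h_j)$ are independent modulo $\fp$, so they are part of a basis over $\A_\fp$. They remain independent over $R$, and therefore the $F_i$ form a basis of $Z(R)$.
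\end{proof}

Let $Z^0$ be the set of central elements that annihilate $J$.

\begin{lemma}\label{lem:contract}
For $r,s\ge1$ there is a linear map $Z_{r,s}\to Z_{r-1,s-1}$ with kernel $Z^0$ that maps $\cS_{r,s}$ onto $\cS_{r-1,s-1}$.
\end{lemma}

\begin{proof}
If $r=s=1$, use $a+a'E\mapsto a+a'\delta$. Otherwise let $S$ be $S_{r-1}$ or $S_{r+1}$, and put $\iota^*=\rho^{-1}\iota'S$. Then $\iota^*\iota=1$. A central element $\zeta$ commutes with $\iota h\iota^*$ for all $h\in H_{r-1,s-1}$. Hence $\zeta'=\iota^*\zeta\iota$ is central and $\zeta\iota=\iota\zeta'$. Since $E=\iota\iota'$ and $\iota=\rho^{-1}ES\iota$, we have $\zeta'=0$ if and only if $\zeta E=0$. Finally, $\zeta\mapsto\zeta'$ sends $F(\cL)$ to $F(\cL)$ for every polynomial $F$ in the $e_k$, as one checks over $\K$ using \eqref{eq:values}.
\end{proof}

\begin{prop}\label{prop:nonint}
If the field $\kk$ is not integral, then $Z_{r,s}(\kk)=\cS_{r,s}(\kk)$ for all $r,s$.
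\end{prop}

\begin{proof}
By Lemma \ref{lem:contract} and induction, it suffices to show that $Z^0\subseteq\cS$. The eigenvalues of $g(\cL)$ on $H_{r,s}/J$ are among the $g(v)$ with $v\in\Lambda^0_{r,s}$, so $g(\cL)$ is invertible modulo $J$. By \cite{FG}, the center of $H_{r,s}/J$ consists of the doubly symmetric polynomials in the $\cL_j$. So for $\zeta\in Z^0$ there is a doubly symmetric $h$ with $\zeta-(gh)(\cL)\in J$. This difference is killed by $g(\cL)$. It also lies in the annihilator of $J$, on which $g(\cL)$ acts invertibly. Thus $\zeta=(gh)(\cL)$, and $gh$ is supersymmetric.
\end{proof}

\subsection{Residues}
Let $\kk$ be integral, with $[N+d]=0$, and let $u=(\xi,\eta)$. A box of content $c$ has \emph{residue} $c$ modulo $\ell$ if it belongs to $\xi$, and residue $d-c$ if it belongs to $\eta$. Let $\beta_i(u)$ and $\beta'_i(u)$ be the numbers of boxes of residue $i$ in $\xi$ and in $\eta$, and put $D_i(u)=\beta_i(u)-\beta'_i(u)$.

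A \emph{class} is a fiber of the map $u\mapsto(D_i(u))_i$ on $\Lambda_{r,s}$. By \eqref{eq:diff}, \eqref{eq:values} and $\sum_iD_i=r-s$, two pairs lie in one class if and only if every supersymmetric polynomial has the same value on them in $\kk$.

\begin{lemma}\label{lem:isolated}
Suppose that $\ell>\max(r,s)$, and let $\fp$ be the kernel of $\A\to\kk$. If the class of $v\in\Lambda^0_{r,s}$ contains no $u\subsetneq v$, then $I_v\in H_{r,s}(\A_\fp)$.
\end{lemma}

\begin{proof}
The algebra $\bar H(\A_\fp)$ is a product of matrix algebras, so it contains $\bar I_v$. For each $u\subsetneq v$ in $\Lambda_{r,s}$, choose a polynomial $F_u$ among the $e_k$ with $F_u(v)-F_u(u)\notin\fp$. By Proposition \ref{prop:generic}(1),
\[
I_v=\bar I_v\prod_{u\subsetneq v}\frac{F_u(\cL)-F_u(u)}{F_u(v)-F_u(u)}.\qedhere
\]
\end{proof}

\section{Center of the quantized walled Brauer algebra}

Until Theorem \ref{thm:main}, the field $\kk$ is integral, with $[N+d]=0$ and $\ell>\max(r,s)$. We fix $v=(\la,\mu)\in\Lambda^0_{r,s}$.

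\subsection{Inversions}
Let $h_\la(p)$ be the number of boxes of content $p$ in $\la$, and let $\sM(\la)=\{\la_i-i:i\ge1\}$. Then
\begin{equation}\label{eq:alpha}
\alpha_\la(p):=h_\la(p)-h_\la(p+1)=\one[p\in\sM(\la)]-\one[p<0].
\end{equation}
This has the following consequence for any two partitions $\la$ and $\xi$.
\begin{itemize}
\item[$(*)$] If $\{p+1,\dots,p'\}$ is a maximal interval on which $h_\la>h_\xi$, then $p\in\sM(\xi)\setminus\sM(\la)$ and $p'\in\sM(\la)\setminus\sM(\xi)$.
\end{itemize}

For $n\in\Z$, put $\sM=\sM(\la)$ and $\sM'=\sM(\mu^\sT)+n$, where $\mu^\sT$ is the transpose of $\mu$. Call an integer \emph{empty} if it lies in neither set and \emph{full} if it lies in both. An \emph{$n$-inversion} is a pair $p<p'$ with $p$ empty and $p'$ full. Define
\begin{equation}\label{eq:K}
K_n(v)=\min_{j\in\Z}\big(\#\{p<j:p\text{ empty}\}+\#\{p\ge j:p\text{ full}\}\big).
\end{equation}
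Then $K_n(v)>0$ if and only if there is an $n$-inversion.

\begin{lemma}\label{lem:box}
\begin{enumerate}
\item If the class of $v$ contains some $u\subsetneq v$, then $K_n(v)>0$ for some $n\equiv d$.
\item Let $n\equiv d$ and $K_n(v)>0$. Then there is a residue $i$ such that one of $\la,\mu$ has a removable box of residue $i$ and the other has no addable box of residue $i$. The box can be chosen so that its removal gives a pair $v^-$ with $K_n(v)\le K_n(v^-)+1$, and with $K_n(v)=K_n(v^-)$ unless both $\la$ and $\mu$ have a removable box of residue $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u=(\xi,\eta)$. The skew diagrams $\la/\xi$ and $\mu/\eta$ have the same residues. Take a maximal run of consecutive residues that occur. The contents of $\la$ form an interval of fewer than $\ell$ integers, so this run lifts to a maximal interval $\{p+1,\dots,p'\}$ of contents of $\la/\xi$. For a suitable $n\equiv d$, the same interval is a maximal interval of contents of $\mu^\sT/\eta^\sT$ shifted by $n$. By $(*)$, $(p,p')$ is an $n$-inversion.

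(2) Take an $n$-inversion $(p,p')$ with $p'-p$ minimal. Then $p+1\in\sM\cup\sM'$. The argument is symmetric in $\sM$ and $\sM'$, so assume $p+1\in\sM$. Then $\la$ has a removable box of content $p+1$. Let $i$ be its residue.

An addable box of $\mu$ of residue $i$ would give $c\equiv p+1$ with $c-1\in\sM'$ and $c\notin\sM'$. We cannot have $c=p+1$, since $p$ is empty. If $c>p+1$, the pair $(p,c-1)$ gives a hook of $\mu$ of length at least $\ell$. If $c<p+1$, the pair $(c,p')$ does. Both are impossible, since $s<\ell$.

The number $K_n$ depends only on the word formed by the empty and full positions. Removing the box replaces $p+1$ by $p$ in $\sM$. If $p+1\notin\sM'$, the word is unchanged. If $p+1\in\sM'$, then $\mu$ has a removable box of residue $i$, and two adjacent letters, one empty and one full, are deleted. Reinserting them on one side of an optimal cut raises the count in \eqref{eq:K} by one.
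\end{proof}

\subsection{Idempotent truncations}
Make $\cO=\kk[[\epsilon]]$ an $\A$-algebra as follows. Keep $q$ fixed. If $z\ne0$, replace $\rho$ by $\rho(1+\epsilon)$, which determines $\delta$. If $z=0$, keep $\rho$ and replace $\delta$ by $\delta+\epsilon$. Then $\varpi=[N+d]$ is a nonzero nonunit, and Lemma \ref{lem:spec} applies to $\cK=\kk((\epsilon))$.

By \eqref{eq:diff}, each residue carries two values in $\cO$: the value $\val c$ of the boxes of the first partition, and the value $\val{-N-c}$ of the boxes of the second. These two differ by a unit times $\varpi$. Values of different residues differ by units.

\begin{prop}\label{prop:model}
Let $n\equiv d$. There are an integer $m\ge K_n(v)$, an idempotent $f\in H_{r,s}(\cO)$, and a subset $\cU\ni v$ of the class of $v$, such that $fI_u\ne0$ for $u\in\cU$ and the algebra $B=fH_{r,s}(\cO)f$ satisfies
\[
B\otimes\cK=\bigoplus_{u\in\cU}\cK fI_u,\qquad B\cong\cO[y_1,\dots,y_m]/\big(y_j(y_j-\varpi):1\le j\le m\big).
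\]
\end{prop}

\begin{proof}
We use induction on $r+s$. Suppose that $K_{n'}(v)=0$ for all $n'\equiv d$. Then $I_v\in H_{r,s}(\cO)$ by Lemmas \ref{lem:box}(1) and \ref{lem:isolated}. The algebra $I_vH_{r,s}(\cO)\cong\bar I_v\bar H(\cO)$ is a matrix algebra, so we take a primitive idempotent $f$ in it and $m=0$.

Otherwise we may assume that $K_n(v)>0$. Take $i$ and $v^-$ from Lemma \ref{lem:box}(2), and let $m^-,f^-,\cU^-,B^-$ be the data for $v^-$ and $n$. After reversing orientations if necessary, the box is removed from $\la$. We work in $H'$.

\emph{Step 1.} Let $\Add_i(u)$ and $\Rem_i(u)$ be the elements of $\Add(u)$ and $\Rem(u)$ that come from boxes of residue $i$. Let $u=(\xi,\eta)\in\Lambda_{r-1,s}$, so that $|\xi|\le\ell-2$ and $|\eta|\le\ell-1$. The contents of two addable boxes of a partition of $k$ differ by at most $k+1$, and the contents of the removable boxes lie strictly between the extreme ones. So each of $\xi,\eta$ contributes at most one element to $\Add_i(u)$, and neither contributes to both $\Add_i(u)$ and $\Rem_i(u)$.

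It follows that $\Rem_i(v^-)=\emptyset$. The number $\nu=|\Add_i(v^-)|$ is $2$ if $\mu$ has a removable box of residue $i$, and $1$ otherwise. By \eqref{eq:alpha},
\[
|\Add_i(u)|-|\Rem_i(u)|=\one[i\equiv0]-\one[i\equiv d]+D_{i-1}-2D_i+D_{i+1}.
\]
This depends only on the class, so it equals $\nu\ge1$ for all $u\in\cU^-$. If $\Rem_i(u)$ were nonempty, we would have $|\Add_i(u)|\le1$, a contradiction. Thus
\[
\Rem_i(u)=\emptyset,\qquad|\Add_i(u)|=\nu\qquad(u\in\cU^-).
\]
For $a\in\Add_i(u)$ we then have $\Rem_i(u+a)=\{a\}$. So the pairs $u+a$, for $u\in\cU^-$ and $a\in\Add_i(u)$, are distinct. They form a subset $\cU\ni v$ of the class of $v$.

\emph{Step 2.} Since $\cO$ is complete, $\cO[x]$ contains the spectral idempotent of $x$ for the eigenvalues of residue $i$. Let $f$ be its product with $f^-$. Then
\[
f=\sum_{u\in\cU^-}\ \sum_{a\in\Add_i(u)}f^-I_{u,a}.
\]
The summands lie in distinct central summands of $H'(\cK)$. By Lemma \ref{lem:spec}, each has a one-dimensional corner algebra. This gives the description of $B\otimes\cK$.

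We now view the elements of $B^-$ and $B$ as functions on $\cU^-$ and $\cU$. Multiplication by $f$ embeds $B^-$ in $B$. The map $\tr$ sends $B$ to $B^-$, and
\[
\tr(h)(u)=\sum_{a\in\Add_i(u)}\omega(u,a)h(u+a).
\]
An element of $B^-$ whose values are units is invertible, since $B^-$ is finite over $\cO$.

\emph{Step 3.} If $\nu=1$, all the $\omega(u,a)$ above are units. Then $h=\tr(h)\tr(f)^{-1}f$ for every $h\in B$, so $B\cong B^-$ and we take $m=m^-$.

If $\nu=2$, write $\Add_i(u)=\{a_0,a_1\}$, where $a_0$ comes from $\xi$. Both $\omega(u,a_0)$ and $\omega(u,a_1)$ lie in $\varpi^{-1}\cO^\times$. A unit multiple $y$ of $(x-\val i)f$ has value $0$ at every $u+a_0$ and value $\varpi$ at every $u+a_1$. So $\tr(y)$ and $\tr(\varpi f-y)$ are units of $B^-$.

Given $h\in B$, put $h_1=\tr(hy)\tr(y)^{-1}\in B^-$. The element $h'=h-h_1f$ vanishes at every $u+a_1$, so
\[
h'=\tr(h')\,\tr(\varpi f-y)^{-1}\,(\varpi f-y).
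\]
Hence $B=B^-\oplus B^-y\cong B^-[y]/(y(y-\varpi))$, and we take $m=m^-+1$. In both cases $m\ge K_n(v)$ by Lemma \ref{lem:box}(2).
\end{proof}

\begin{corollary}\label{cor:dim}
We have $\dim\bar I_vZ^0(\kk)\le1$ and $\dim Z_{r,s}(\kk)=|\Lambda_{r,s}|$.
\end{corollary}

\begin{proof}
If $\zeta\in Z^0$, then $\bar I_v\zeta$ commutes with $\bar H$ and annihilates $E$ on both sides. So $Z^0=\bigoplus_v\bar I_vZ^0$.

Let $0\ne\zeta\in\bar I_vZ^0$. Its annihilator is the kernel of the map from $H_{r,s}(\kk)$ onto the matrix algebra $\bar I_v\bar H(\kk)$. The idempotent $f$ of Proposition \ref{prop:model} has rank one in this quotient. Therefore $\zeta f$ spans a one-dimensional ideal of
\[
fH_{r,s}(\kk)f\cong\kk[y_1,\dots,y_m]/(y_1^2,\dots,y_m^2).
\]
The only such ideal is $\kk y_1\cdots y_m$. As $\zeta\mapsto\zeta f$ is injective, the first claim follows. Lemma \ref{lem:contract} and induction now give $\dim Z\le|\Lambda_{r,s}|$, and Lemma \ref{lem:open} gives equality.
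\end{proof}

\subsection{The main theorem}

\begin{prop}\label{prop:interp}
If $r,s\ge1$ and $\ell>b(r,s)$, then $\varpi^{K_n(v)}I_v\in\cS(\cO)$ for some $n\equiv d$.
\end{prop}

\begin{proof}
Regard $\cS(\cO)$ as an algebra of $\cO$-valued functions on $\Lambda_{r,s}$. It is finite over the complete ring $\cO$, so it contains the characteristic function of each class.

It also contains each function $\varpi\beta'_i$. Indeed, the Chinese remainder theorem gives $\phi\in\cO[t]$ that equals $-\varpi$ at the second value of residue $i$ and vanishes at all other values that occur. The supersymmetric polynomial $\sum\phi(X_j)-\sum\phi(-Y_j)$ then gives $\varpi\beta_i'$.

On a class, $\beta_i-\beta'_i$ is constant. It therefore suffices to find an integer polynomial in the $\beta_i$, of degree at most $K_n(v)$, that is $1$ at $v$ and $0$ on the rest of the class.

Let $u=(\xi,\eta)\ne v$ lie in the class of $v$, and put $\Delta=\beta(u)-\beta(v)=\beta'(u)-\beta'(v)$. The positive entries of $\Delta$ sum to at most $|\eta\setminus\mu|\le s-1$. So at most $r+s-1$ residues occur in $\la\cup\xi$. The same holds for $\mu\cup\eta$ by symmetry. If $\ell\ge r+s$, we conclude that
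\begin{equation}\label{eq:short}
\text{each of $\la\cup\xi$ and $\mu\cup\eta$ has fewer than $\ell$ distinct contents.}
\end{equation}

The only other possibility is $r=s\geq2$ and $\ell=2r-1$. Suppose that \eqref{eq:short} fails for some $u$, say for $\la\cup\xi$. Then $\{\la,\xi\}=\{(r),(1^r)\}$. The positive entries of $\Delta$ sum to $r-1$, which forces $\{\mu,\eta\}=\{(r),(1^r)\}$ as well. The negative entries of $\Delta$ show that $((1),(1))$ lies in the class of $v$. So $K_n(v)\ge1$ for some $n\equiv d$, by Lemma \ref{lem:box}(1). Let $i$ be the residue of the last box of $\la$. No other partition of size at most $r$ has a box of residue $i$, and $\mu$ is determined by its residues. Hence $\beta_i$ is the required polynomial.

We may now assume \eqref{eq:short} for all $u$. The sums $c+c'$ with $c\in\la$ and $c'\in\mu$ form an interval of at most $r+s-1\le\ell$ integers. Choose $n\equiv d$ in this interval if possible, and arbitrarily otherwise. Let $j$ attain the minimum in \eqref{eq:K}. Put $\chi_p(u)=\Delta_p-\Delta_{p+1}$ and
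\[
G=\prod_{\substack{p<j\\ p\text{ empty}}}(1-\chi_p)\prod_{\substack{p\ge j\\ p\text{ full}}}(1+\chi_p).
\]
This polynomial has degree at most $K_n(v)$, and $G(v)=1$.

Let $u\ne v$ lie in the class. By \eqref{eq:short}, the residues of $\la\setminus\xi$ and those of $\mu\setminus\eta$ are both given by the negative part of $\Delta$. This part is nonzero, since $|\xi|\le r$ and $|\eta|\le s$. Contents $c\in\la$ and $c'\in\mu$ give the same residue only if $c+c'=n$. So the set on which $h_\la>h_\xi$ is the shift by $n$ of the set on which $h_{\mu^\sT}>h_{\eta^\sT}$.

Let $\{p+1,\dots,p'\}$ be a maximal interval in this set. By $(*)$, $(p,p')$ is an $n$-inversion, with $p\in\sM(\xi)$ and $p'\notin\sM(\xi)$. By \eqref{eq:short}, the function $\alpha_\xi-\alpha_\la$ is supported on an interval of at most $\ell$ integers. Hence $\chi_p(u)=1$ and $\chi_{p'}(u)=-1$. Since $p<j$ or $p'\ge j$, we get $G(u)=0$.
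\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be a commutative $\A$-algebra in which $[j]$ is invertible for $1\le j\le b(r,s)$. Then the center of $H_{r,s}(R)$ consists of the supersymmetric polynomials in $\cL_1,\dots,\cL_{r+s}$. It is locally free of rank $|\Lambda_{r,s}|$.
\end{theorem}

\begin{proof}
Both $Z$ and $\cS$ commute with localization. By Lemma \ref{lem:open} we may therefore assume that $R=\kk$ is a field, with $\ell>b(r,s)$. By Proposition \ref{prop:nonint} and \cite{FG}, we may assume that $\kk$ is integral and $r,s\ge1$. Then $\ell>\max(r,s)$. By Lemma \ref{lem:contract}, Corollary \ref{cor:dim} and induction, it suffices to find a nonzero element of $\cS(\kk)\cap\bar I_vZ^0$ for each $v\in\Lambda^0_{r,s}$.

Take $\zeta=\varpi^{K_n(v)}I_v\in\cS(\cO)$ from Proposition \ref{prop:interp}, and take $f$ and $m\ge K_n(v)$ from Proposition \ref{prop:model}. The elements of $\cU$ correspond to the points $(y_1,\dots,y_m)\in\{0,\varpi\}^m$. Hence
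\[
\varpi^{m-K_n(v)}\zeta f=\varpi^mI_vf=\prod_{j=1}^my_j',\qquad\text{where } y'_j\in\{y_j,\varpi-y_j\}.
\]
The right side is nonzero modulo $\epsilon$, so $\zeta$ is too. Its reduction is the required element.
\end{proof}

Let $\Lambda_M$ be $\Z[q^{\pm1},\rho^{\pm1}]$ with all $q^k-q^{-k}$, $k\geq1$, inverted. Let $\mathcal C$ be the HOMFLY skein of the annulus over $\Lambda_M$. Morton's algebra homomorphism $\psi\colon\mathcal C\to Z_{r,s}(\Lambda_M)$ places an element of $\mathcal C$ around the identity tangle.

\begin{corollary}[Morton's conjecture]\label{cor:morton}
The map $\psi$ is surjective for all $r$ and $s$.
\end{corollary}

\begin{proof}
Morton's parameters are $q^{-1}$ and $\rho$. In \cite[Theorem 1 and Section 4]{Morton} he considers a series $\mathsf h(t)\in1+t\,\mathcal C[[t]]$, with $\log\mathsf h(t)=\sum P_mt^m/m$. He proves that
\[
\psi(P_m)-\mathrm{ev}(P_m)=(q^{-m}-q^m)\Big(\sum_j(\rho^{-1}T(j))^m-\sum_k(\rho\,U(k))^m\Big),
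\]
where $\mathrm{ev}\colon\mathcal C\to\Lambda_M$ is the evaluation homomorphism. Exponentiating gives
\[
\frac{\psi(\mathsf h(t))}{\mathrm{ev}(\mathsf h(t))}=\frac{\Gamma(q^{-1}t)}{\Gamma(qt)},\qquad
\Gamma(t)=\sum_m\Gamma_mt^m=\frac{\prod_k(1-\rho\,U(k)t)}{\prod_j(1-\rho^{-1}T(j)t)}.
\]
The coefficient of $t^m$ in this quotient is $(q^{-m}-q^m)\Gamma_m$ plus a polynomial in $\Gamma_1,\dots,\Gamma_{m-1}$. By induction, every $\Gamma_m$ lies in the image of $\psi$. By \eqref{eq:TU},
\[
\Gamma(t)^{-1}=(1-t/\rho)^{r-s}\sum_ke_k(\cL)\Big(\frac{zt}{\rho-t}\Big)^k.
\]
So the image contains every $e_k(\cL)$, and these generate the center by Theorem \ref{thm:main}.
\end{proof}

\section{Blocks and sharpness of the bound}

\begin{theorem}\label{thm:sharp}
Let $\kk$ be a field of quantum characteristic $\ell$. Assume one of the following.
\begin{enumerate}
\item $r,s\ge2$, $r\ne s$, $\max(r,s)<\ell\le r+s-1$, $\rho=1$ and $\delta=0$.
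\item $r=s\ge4$, $\ell=2r-2$, $\rho=q^{-1}$ and $\delta=-1$.
\end{enumerate}
Then $H_{r,s}(\kk)$ has a central idempotent that does not lie in $\cS(\kk)$. Moreover, $Z(R)\ne\cS(R)$ for every $\A$-algebra $R$ that admits an $\A$-algebra homomorphism to $\kk$.
\end{theorem}

\begin{proof}
We exhibit distinct $v,v'\in\Lambda^0_{r,s}$ in one class that contains no $u\subsetneq v$. We write $[a,a']$ for the multiset of residues of $a,a+1,\dots,a'$.

(1) Here $d=0$, and by symmetry we may assume $r>s$. Put $j=r+s-\ell$, so that $1\le j<s$, and let
\[
v=\big((r),(1^s)\big),\qquad v'=\big((j,1^{r-j}),(s-j+1,1^{j-1})\big).
\]
Then $D(v)=[s,r-1]$ and $D(v')=[j-r,j-s-1]$, and these agree modulo $\ell$. A pair $u\subsetneq v$ in this class would give $[r-k,r-1]=[s-k,s-1]$ for some $1\le k\le s$. This is impossible, since $k<\ell$ and $r\not\equiv s$.

(2) Here $d=1$. Let
\[
v=\big((2,2,1^{r-4}),(r)\big),\qquad v'=\big((r),(1^r)\big).
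\]
The residues of the two partitions in $v$ are $[3-r,1]+\{0\}$ and $[2-r,1]$. So $D(v)=\{0\}-\{2-r\}$, which equals $D(v')=\{0\}-\{r\}$. Passing to any $u\subsetneq v$ removes the box of residue $2-r$ from the second partition. The first partition has no box of that residue, so $u$ is not in the class of $v$.

In both cases Lemma \ref{lem:isolated} gives $I_v\in H_{r,s}(\A_\fp)$. Over $\kk$, this central idempotent acts as $1$ on the simple $H_{r,s}/J$-module labelled by $v$, and as $0$ on the one labelled by $v'$. Every element of $\cS(\kk)$ acts on these two modules by the same scalar.

Finally, suppose that $Z(R)=\cS(R)$, and localize $R$ at the kernel of $R\to\kk$. Then $I_v$ is a supersymmetric polynomial over the localization, and hence over $\kk$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:sharp}
Let $r,s\ge2$ and $(r,s)\ne(2,2),(3,3)$. Then $b(r,s)$ is the largest quantum characteristic of a field $\kk$ with $Z_{r,s}(\kk)\ne\cS_{r,s}(\kk)$. The supersymmetric polynomials do not give the center over $\Z[q^{\pm1},\rho^{\pm1},z^{-1}]$, nor over $\C[q^{\pm1},\rho^{\pm1},z^{-1}]$.
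\end{corollary}

\begin{proof}
Combine Theorems \ref{thm:main} and \ref{thm:sharp}. For the last claim, take $\kk=\C$ and $q=\exp(\pi\sqrt{-1}/b(r,s))$.
\end{proof}

\begin{example}
The smallest case of Theorem \ref{thm:sharp} is $H_{3,2}$ over $\C$, with $q=\exp(\pi\sqrt{-1}/4)$ and $\rho=1$. An example with $q=1$ is $B_{4,2}(0)$ in characteristic $5$. This algebra has two one-dimensional modules on which the Jucys--Murphy elements act by $(0,1,2,3;0,-1)$ and by $(0,-1,-2,-3;0,1)$. After cancellation both sequences leave $\{2,3\}$ modulo $5$, yet the modules lie in different blocks. In all these examples the center still has dimension $|\Lambda_{r,s}|$, by Corollary \ref{cor:dim}.
\end{example}

\section{Center in finite quantum characteristic}

We now show that the failure occurs for every finite $\ell$ and every integral parameter. The idea is to construct more central elements of small order of vanishing than the supersymmetric polynomials can supply.

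Let $q_0\in\C$ be a root of unity with $q_0^2\ne1$, and let $\rho_0=\pm q_0^{-d}$. These parameters make $\C$ an integral field with $2\le\ell<\infty$. Let $(O,\fm)$ be the local ring of $\C[q^{\pm1},\rho^{\pm1}]$ at $(q_0,\rho_0)$, and let $\ord$ be the $\fm$-adic order. For $v=(\la,\mu)\in\Lambda^0_{r,s}$ with $r,s\ge1$, put
\[
\Pi_v=\prod_h[h]\ \prod_{n\in\Z}[N+n]^{K_n(v)},
\]
where $h$ runs over the hook lengths of $\la$ and of $\mu$. Define a partition $\la\star\mu$ by
\[
(\la\star\mu)_k=\min_{i+j=k+1}(\la_i+\mu_j).
\]
If diagrams are viewed as subsets of $\Z_{\geq0}^2$, the complement of $\la\star\mu$ is the Minkowski sum of the complements of $\la$ and $\mu$.

\begin{lemma}\label{lem:order}
We have $\Pi_vI_v\in H_{r,s}(O)$ and
\[
\ord\Pi_v\le\frac{|\la\star\mu|}{\ell}+\sqrt{|\la\star\mu|}+\frac\ell2.
\]
\end{lemma}

\begin{proof}
Since $O$ is a unique factorization domain, integrality can be checked in the completion at each prime element. For $n\equiv d$, the element $[N+n]$ is prime, and the completion is the ring $\cO$ attached to the residue field $\C(q)$. There Proposition \ref{prop:interp} applies, with infinite quantum characteristic. At every other prime, $g(v)$ is a unit and $I_v=g(v)^{-1}g(\cL)\bar I_v$. The element $\prod_h[h]\,\bar I_v$ is integral, because $\prod_h[h]$ is the Schur element up to a unit \cite[Chapters 7 and 10]{GP}. This proves the first claim.

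Let $R_\la(j)=h_\la(j)+\max(0,-j)$. This is the least $i$ such that $(i,i+j)$ lies in the complement of $\la$, so $R_{\la\star\mu}(n)=\min_j(R_\la(j)+R_\mu(n-j))$. The count in \eqref{eq:K} equals
\[
\#\{p\ge j:p\in\sM\}+\#\{p<j:p\notin\sM'\}-|\sM\setminus\sM'|.
\]
By \eqref{eq:alpha}, the first two terms are $R_\la(j)$ and $R_\mu(n-j)$, and
\[
|\sM\setminus\sM'|=\max(0,-n)+h_\la(n)+h_\mu(n)-\sum_p\alpha_\la(p)\alpha_{\mu^\sT}(p-n).
\]
Hence
\[
K_n(v)=h_{\la\star\mu}(n)-h_\la(n)-h_\mu(n)+\sum_p\alpha_\la(p)\alpha_{\mu^\sT}(p-n).
\]
Summing over $n\equiv d$ gives
\[
\sum_{n\equiv d}K_n(v)=\sum_{n\equiv d}h_{\la\star\mu}(n)-\beta_d-\beta'_0+\sum_{i\in\Z/\ell}(\beta_i-\beta_{i+1})(\beta'_i-\beta'_{i+1}).
\]

The number of hook lengths of $\la$ divisible by $\ell$ is $\beta_0-\frac12\sum_i(\beta_i-\beta_{i+1})^2$, by the weight formula \cite{Fayers}. For $\mu$ it is $\beta'_d-\frac12\sum_i(\beta'_i-\beta'_{i+1})^2$. Adding the three contributions, we obtain
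\[
\ord\Pi_v=\sum_{n\equiv d}h_{\la\star\mu}(n)+D_0-D_d-\frac12\sum_i(D_i-D_{i+1})^2.
\]
The terms involving $D$ contribute at most $\ell/2$, since $|D_0-D_d|\le\sum_i|D_i-D_{i+1}|$ and $t-t^2/2\le1/2$. The function $h_{\la\star\mu}$ is unimodal with maximum at $0$. So the first sum is at most $|\la\star\mu|/\ell+h_{\la\star\mu}(0)$, and $h_{\la\star\mu}(0)^2\le|\la\star\mu|$.
\end{proof}

We use two classical estimates for the partition function $\mathsf p$. They are the Hardy--Ramanujan formula and an elementary integral bound:
\begin{equation}\label{eq:HR}
\mathsf p(r)\asymp\frac1r\exp\Big(2\pi\sqrt{r/6}\Big),\qquad\sum_{r\geq0}\mathsf p(r)e^{-tr}\le\exp\Big(\frac{\pi^2}{6t}\Big)\quad(t>0).
\end{equation}

\begin{lemma}\label{lem:count}
Suppose that $Z_{r,s}(\C)=\cS_{r,s}(\C)$ at $(q_0,\rho_0)$. Let $M\geq1$ be an integer, and let $\mathcal X\subseteq\Lambda^0_{r,s}$ be a subset of one class with $\ord\Pi_v\le M$ for all $v\in\mathcal X$. Then
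\[
|\mathcal X|\le(M+1)^2\exp\big(2\pi\sqrt{\ell M/6}\big).
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:open} and \ref{lem:order}, each $\Pi_vI_v$ is a polynomial in the $p_k(\cL)$ with coefficients in $O$. As functions $\mathcal X\to O/\fm^{M+1}$, these $|\mathcal X|$ elements are nonzero and have disjoint supports. So they are linearly independent over $\C$.

Write the value $\val c$ or $\val{-N-c}$ of a box of residue $i$ as $a_i+\varepsilon$. Here $a_i\in\C$ depends only on $i$, and $\varepsilon\in\fm$ depends on the box. Let $Q_{i,j}(v)\in\fm^j$ be the sum of $\varepsilon^j$ over the boxes of residue $i$ in $\la$, minus the corresponding sum for $\mu$. Each $p_k(v)$ is a fixed linear combination of the $Q_{i,j}(v)$, and $Q_{i,0}=D_i$ is constant on $\mathcal X$.

Give $Q_{i,j}$ weight $j$. Our functions then lie in the $O$-span of the monomials of weight at most $M$ in the $Q_{i,j}$ with $j\ge1$. By \eqref{eq:HR}, the number of these monomials is at most $\exp(tM+\ell\pi^2/6t)$ for every $t>0$. Now minimize over $t$ and use $\dim_\C O/\fm^{M+1}\le(M+1)^2$.
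\end{proof}

\begin{lemma}\label{lem:random}
Fix $0<\gamma\le1$, and put $\sigma=\sqrt r+\sqrt s$. There is $c_0>0$ with the following property. If $\gamma\le r/s\le1/\gamma$ and $\sigma$ is large enough, then at least half of the pairs in $\Lambda^0_{r,s}$ satisfy $|\la\star\mu|\le\sigma^2-c_0\sigma^{5/4}$.
\end{lemma}

\begin{proof}
All constants depend only on $\gamma$. Put $\theta=\sqrt r/\sigma$, $i_k=\lceil\theta k\rceil$ and $j_k=k+1-i_k\ge(1-\theta)k$. For $(\la,\mu)\in\Lambda^0_{r,s}$, comparison with an integral gives
\[
\sum_{k\ge1}(\la_{i_k}+\mu_{j_k})\le\frac r\theta+\frac s{1-\theta}=\sigma^2.
\]
Let $L=\lfloor\sqrt\sigma\rfloor$. For $\sigma\le k\le2\sigma$, put
\[
W_k=(\la_{i_k}-\la_{i_k+L})-(\mu_{j_k-L}-\mu_{j_k}).
\]
Using both $(i_k,j_k)$ and $(i_k+L,j_k-L)$ in the minimum that defines $(\la\star\mu)_k$, we get
\[
|\la\star\mu|\le\sigma^2-\sum_k\max(W_k,0).
\]

Now choose $\la$ and $\mu$ independently among all partitions, with probabilities proportional to $e^{-t|\la|}$ and $e^{-t'|\mu|}$, where $t=\pi/\sqrt{6r}$ and $t'=\pi/\sqrt{6s}$. The differences $\la_i-\la_{i+1}$ and $\mu_j-\mu_{j+1}$ are then independent geometric variables with ratios $e^{-ti}$ and $e^{-t'j}$.

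For the indices that occur in $W_k$, both $ti$ and $t'j$ equal $\pi k/(\sqrt6\,\sigma)+O(L/\sigma)$. So $W_k$ is a sum of $2L$ independent variables with bounded third absolute moments and with variances bounded away from $0$. Its mean is $O(L^2/\sigma)=O(1)$. By the Berry--Esseen theorem, $\Pr(W_k\ge\sqrt L)\ge c_1>0$ for large $\sigma$.

For a large integer constant $C$, the $W_k$ with $k$ in a fixed residue class modulo $CL$ are independent. Each such class contains $\asymp\sqrt\sigma$ of our indices. Apply Hoeffding's inequality to each class. It shows that $\sum_k\max(W_k,0)\ge c_0\sigma^{5/4}$ outside an event of probability $O(\sqrt\sigma\,e^{-c_2\sqrt\sigma})$, where $c_0,c_2>0$.

By \eqref{eq:HR}, the event that $|\la|=r$ and $|\mu|=s$ has probability at least $c_3/(rs)$, with $c_3>0$. Conditioned on it, $(\la,\mu)$ is uniform on $\Lambda^0_{r,s}$. The proportion of exceptional pairs therefore tends to $0$.
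\end{proof}

\begin{theorem}\label{thm:root}
Let $\kk$ be an integral field of finite quantum characteristic, and let $0<\gamma\le1$. Then $Z_{r,s}(\kk)\ne\cS_{r,s}(\kk)$ for all but finitely many $(r,s)$ with $\gamma\le r/s\le1/\gamma$.
\end{theorem}

\begin{proof}
Since a quantum integer vanishes in $\kk$, the element $q$ is a root of a cyclotomic polynomial $\Phi_m$ with $m\ge3$. The equation $[N+d]=0$ gives $\rho=\pm q^{-d}$ and $\delta=\mp[d]$. So $\A\to\kk$ factors through $\Z[q_0]$, where $q_0\in\C$ is a primitive $m$th root of unity. By Lemma \ref{lem:open}, it suffices to treat $\kk=\C$ with the parameters $(q_0,\rho_0)$ above.

Suppose that $Z_{r,s}(\C)=\cS_{r,s}(\C)$ and that $\sigma$ is large. By Lemmas \ref{lem:order} and \ref{lem:random}, at least half of the pairs $v\in\Lambda^0_{r,s}$ satisfy $\ord\Pi_v\le M$. Here $M$ is an integer with $\sqrt{\ell M}\le\sigma-c_4\sigma^{1/4}$, for a constant $c_4>0$. There are at most $(r+s+1)^\ell$ classes, so Lemma \ref{lem:count} gives
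\[
\tfrac12\,\mathsf p(r)\mathsf p(s)\le(r+s+1)^\ell(M+1)^2\exp\Big(\frac{2\pi}{\sqrt6}\big(\sigma-c_4\sigma^{1/4}\big)\Big).
\]
By \eqref{eq:HR}, the left side is at least a constant times $(rs)^{-1}\exp(2\pi\sigma/\sqrt6)$. This is impossible for large $\sigma$.
\end{proof}

Theorem \ref{thm:main}, Proposition \ref{prop:nonint} and Theorem \ref{thm:root} together give the following.

\begin{corollary}\label{cor:dichotomy}
Over a field, the supersymmetric polynomials in the Jucys--Murphy elements give the center of $H_{r,s}$ for all $r$ and $s$ if and only if $\ell=\infty$ or the field is not integral. In particular, for $B_{r,s}(\delta)$ in characteristic $p>0$, this holds if and only if $\delta\notin\mathbb F_p$.
\end{corollary}

\begin{remark}
Two questions are left open. We do not know whether the hypothesis of Theorem \ref{thm:main} can be dropped when $\min(r,s)=1$ or $r=s\in\{2,3\}$. For integral parameters with $\ell\le b(r,s)$, we do not give generators of the center, and we determine its dimension only when $\ell>\max(r,s)$.
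\end{remark}

\begin{thebibliography}{99}

\bibitem{Brundan} J. Brundan, \emph{Representations of the oriented skein category}, arXiv:1712.08953.

\bibitem{BS} J. Brundan and C. Stroppel, \emph{Gradings on walled Brauer algebras and Khovanov's arc algebra}, Adv. Math. \textbf{231} (2012), 709--773.

\bibitem{CDPSW} E. Chavli, M. De Visscher, A. Parker, S. Salmon and U. Wilson, \emph{The center of the walled Brauer algebra $B_{r,1}(\delta)$}, arXiv:2412.14716.

\bibitem{CR} J. Chuang and R. Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. \textbf{167} (2008), 245--298.

\bibitem{CDDM} A. Cox, M. De Visscher, S. Doty and P. Martin, \emph{On the blocks of the walled Brauer algebra}, J. Algebra \textbf{320} (2008), 169--212.

\bibitem{CDM} A. Cox, M. De Visscher and P. Martin, \emph{A geometric characterisation of the blocks of the Brauer algebra}, arXiv:math/0612584.

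\bibitem{DDS} R. Dipper, S. Doty and F. Stoll, \emph{The quantized walled Brauer algebra and mixed tensor space}, Algebr. Represent. Theory \textbf{17} (2014), 675--701.

\bibitem{Fayers} M. Fayers, \emph{Weights of multipartitions and representations of Ariki--Koike algebras}, Adv. Math. \textbf{206} (2006), 112--144.

\bibitem{FG} A. Francis and J. Graham, \emph{Centres of Hecke algebras: the Dipper--James conjecture}, J. Algebra \textbf{306} (2006), 244--267.

\bibitem{Fristedt} B. Fristedt, \emph{The structure of random partitions of large integers}, Trans. Amer. Math. Soc. \textbf{337} (1993), 703--735.

\bibitem{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{Halverson} T. Halverson, \emph{Characters of the centralizer algebras of mixed tensor representations of $GL(r,\C)$ and the quantum group $U_q(gl(r,\C))$}, Pacific J. Math. \textbf{174} (1996), 359--410.

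\bibitem{Hirota} S. Hirota, \emph{A proof of the Jung--Kim conjecture on the centers of walled Brauer algebras}, arXiv:2610.21576.

\bibitem{HMSW} J. Hu, A. Mathas, L. Shi and B. Webster, \emph{The center conjecture for cyclotomic Hecke algebras and cohomology of quiver varieties}, arXiv:2610.25101.

\bibitem{Jucys} A.-A. A. Jucys, \emph{Symmetric polynomials and the center of the symmetric group ring}, Rep. Math. Phys. \textbf{5} (1974), 107--112.

\bibitem{JK} J. H. Jung and M. Kim, \emph{Supersymmetric polynomials and the center of the walled Brauer algebra}, arXiv:1508.06469.

\bibitem{Koike} K. Koike, \emph{On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters}, Adv. Math. \textbf{74} (1989), 57--86.

\bibitem{KM} M. Kosuda and J. Murakami, \emph{Centralizer algebras of the mixed tensor representations of quantum group $U_q(\mathfrak{gl}(n,\C))$}, Osaka J. Math. \textbf{30} (1993), 475--507.

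\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Morton} H. R. Morton, \emph{Power sums and Homfly skein theory}, Geom. Topol. Monogr. \textbf{4} (2002), 235--244.

\bibitem{Murphy} G. E. Murphy, \emph{The idempotents of the symmetric group and Nakayama's conjecture}, J. Algebra \textbf{81} (1983), 258--265.

\bibitem{SS} A. Sartori and C. Stroppel, \emph{Walled Brauer algebras as idempotent truncations of level 2 cyclotomic quotients}, J. Algebra \textbf{440} (2015), 602--638.

\bibitem{Stem} J. R. Stembridge, \emph{A characterization of supersymmetric polynomials}, J. Algebra \textbf{95} (1985), 439--444.

\end{thebibliography}

\end{document}
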